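\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\FQSym{{\bf FQSym}}
\def\PBT{{\bf PBT}}
\def\PQSym{{\bf PQSym}}
\def\QSym{{\it QSym}}
\def\SG{{\mathfrak S}}
\def\SGSym{\SG{\bf Sym}}
\def\SGQSym{\SG{\it QSym}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\NN{{\mathbb N}}
\def\KK{{\mathbb K}}
\def\FF{{\mathbb F}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\Lu{{\bf L}}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\m{{\mathfrak m}}
\def\Wt{\widetilde W}
\def\hgt{\operatorname{ht}}
\def\<{\langle}
\def\>{\rangle}

\title[Integral forms and classical limits]
{Integral forms of quantum groups and their classical limits}
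\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the integral forms of the twisted Hopf algebra $U_q^+(\g)$ of a
simple Lie algebra $\g$. Over $\ZZ[q,q^{-1}]$, a form amounts to the choice of
an alcove at $q=1$, an alcove at $q=-1$, and an element of the Weyl group for
each of the other cyclotomic polynomials. (At most three of these have to be
inverted when $\g$ is not simply laced.) Locally, every form comes from that of
Lusztig by an action of the extended affine Weyl group. We also study the
quantum groups behind combinatorial Hopf algebras. A commutative Hopf algebra
is a classical limit of one of them if and only if it is cofree, and a free and
cofree Hopf algebra is such a limit in exactly one way.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
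\section{Introduction}

Hivert, Novelli and Thibon~\cite{HNT} have proposed to view the usual
combinatorial Hopf algebras as quantum groups, related by a parameter $q$ to an
enveloping algebra and to its dual. Among their examples are twisted Hopf
algebras, such as the algebra $\QSym_q$ of~\cite{TU} and its lift $\FQSym_q$ to
permutations. For generic $q$ these are the positive parts of quantum groups,
and the Hopf algebra found at $q=1$ depends on the choice of an integral form.
The same quantum group may thus have a commutative limit, a cocommutative one,
and others, like $\FQSym$, which are neither. This leads to the basic question:
what are all the integral forms of a quantum group?

We are not aware of an answer even for the Drinfeld--Jimbo algebras
$U_q^+(\g)$. The theory works with the form of Lusztig~\cite{Lu1} and the forms
of De Concini, Kac and Procesi~\cite{DK,DP}, see also~\cite{LTV}. Their limits at
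$q=1$ are related by the quantum duality principle~\cite{Dr,Gav}. Analogous
pairs of forms have been built for Nichols algebras of diagonal
type~\cite{AAY,AV}, and the mixed quantum group of~\cite{Ga} uses one form on
each side of the triangular decomposition.

This article gives the complete list. Let $\g$ be simply laced, with Weyl
group $W$, and let $\B$ be the finite set of alcoves of the fundamental box. We
prove that the $\ZZ[q,q^{-1}]$-forms of $U_q^+(\g)$ are, up to a rescaling of the
generators, in explicit bijection with
\begin{equation}
\B\times\B\times\prod_{m\geq3}W
\end{equation}
(Theorem~\ref{global}). The factors correspond to the cyclotomic polynomials.
The classical forms are extreme points of this set. The same result holds in the
other types after inverting $[2]$, or $[2][3]$ in type $G_2$. It follows from a
local statement (Theorem~\ref{local}): the extended affine Weyl group acts on the
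forms over a discrete valuation ring, and this action is transitive. In
particular, $U_q^+(\g)$ has exactly $|\B|$ classical limits. For $\mathfrak{sl}_n$
they are labelled by the $(n-1)!$ cyclic permutations. The reflections which
generate the action are defined through a Drinfeld double, an idea borrowed from
the theory of Nichols algebras over a field~\cite{HS,BLS}.

The last section returns to the twisting used in~\cite{HNT}. We decide which
commutative or cocommutative Hopf algebras are classical limits for this
twisting, and show that every free and cofree Hopf algebra is one, in a unique
way. For the quantum groups occurring there, which are of infinite type, we do
not obtain a list of all forms. All our families are twisted, and we make no
claim about families of ordinary Hopf algebras.

\medskip
Throughout, $\KK$ is a field of characteristic zero and $\FF=\QQ(q)$. Our
conventions for quantum groups are those of~\cite{Ja}.

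%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orders in a quantum group}

\subsection{Twisted Hopf algebras}

Fix a symmetric bilinear form $(\ ,\ )$ on $\ZZ^I$ with integer values. Let $H$
be a connected $\NN^I$-graded algebra whose components are free of finite rank,
over a ring in which $q$ is a unit. Write $|a|$ for the degree of $a$. We call
$H$ a \emph{twisted Hopf algebra} if it has a graded coassociative counital
coproduct which is an algebra morphism for the product
\begin{equation}
\label{twist}
(a\otimes b)(a'\otimes b')=q^{(|b|,|a'|)}\,aa'\otimes bb'.
\end{equation}
An antipode $S$ then exists, by connectedness.

Suppose that $H$ is defined over the field of fractions of a domain $R$
containing $q^{\pm1}$. An \emph{$R$-form} of $H$ is a graded $R$-submodule
$\Lambda$, stable under the product and the coproduct, such that $\Lambda_0=R$
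and each $\Lambda_\nu$ is spanned by a basis of $H_\nu$. When $R$ is a discrete
valuation ring, we speak of \emph{orders}.

\subsection{The algebra $U^+$}
\label{facts}

Let $\g$ be a simple Lie algebra. We denote by $\Phi=\Phi^+\sqcup\Phi^-$ its
roots, by $\alpha_i$ the simple roots, by $\theta$ the highest root, and by
$Q^\vee\subset P^\vee$ the coroot and coweight lattices. Short roots have square
length $2$, long roots have square length $2d$ with $d\in\{1,2,3\}$, and
$q_\beta=q^{(\beta,\beta)/2}$. Let $U=U_q(\g)$ over $\FF$, with generators
$E_i,F_i,K_i^{\pm1}$ and braid automorphisms $T_i$.

The subalgebra $U^+$ is a twisted Hopf algebra, graded by the root lattice. It is
characterized by being generated by the primitive elements $E_i$, and having no
other primitive elements than their linear combinations. If $\sum x'\otimes x''$
is the twisted coproduct of $x$, its coproduct in $U$ is
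$\sum x'K_{|x''|}\otimes x''$.

Until the end of Section~\ref{proofloc}, $\pi$ is an irreducible element of
$\ZZ[q,q^{-1}]$, $R$ is the localization at $(\pi)$, and $v$ is its valuation. We
set $U^0_R=R[K_i^{\pm1}]$ and
\begin{equation}
\kappa_\beta(n)=\sum_{s=1}^n v\bigl(q_\beta^{2s}-1\bigr).
\end{equation}
The \emph{Lusztig order} $\Lu$ is the $R$-algebra generated by the divided powers
$E_i^{(n)}$. A reduced word $(i_1,\ldots,i_N)$ of the longest element $w_0$
defines an enumeration $\beta_1,\ldots,\beta_N$ of $\Phi^+$, root vectors
$E_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})$, and monomials
\begin{equation}
E^{(c)}=E_{\beta_N}^{(c_{\beta_N})}\cdots E_{\beta_1}^{(c_{\beta_1})},
\qquad c\in\NN^{\Phi^+}.
\end{equation}
The $F_\beta$ and $F^{(c)}$ are defined by the same formulas. We shall use the
following standard facts, see~\cite[Chapters 4, 6, 8]{Ja},
\cite[Chapters 37--41]{Lu2} and~\cite{Lu1,LS,Ta}.

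\smallskip\noindent
(Q1) Multiplication identifies $U$ with $U^-\otimes U^0\otimes U^+$. There is a
Hopf pairing of $U^{\leq0}$ with $U^{\geq0}$, satisfying
$(yK_\lambda,xK_\mu)=q^{-(\lambda,\mu)}(y,x)$ for $y\in U^-$ and $x\in U^+$. The
algebra $U$ is a quotient of the corresponding Drinfeld double. Thus, for
$x\in U^{\geq0}$ and $y\in U^{\leq0}$, the product $xy$ is a combination of the
$y_{(2)}x_{(2)}$, and $yx$ is a combination of the $x_{(2)}y_{(2)}$. The
coefficients are products of pairings between the other Sweedler components of
$y$ and $x$, or their antipodes.

\smallskip\noindent
(Q2) For every reduced word, the $E^{(c)}$ form an $R$-basis of $\Lu$. The pairing
$(F^{(c)},E^{(c')})$ vanishes for $c\neq c'$, and has valuation
$-\sum_\beta\kappa_\beta(c_\beta)$ for $c=c'$.

\smallskip\noindent
(Q3) We have $T_i^{-1}(E_i)=-K_i^{-1}F_i$, $T_i^{-1}(F_i)=-E_iK_i$ and
$T_i(K_\mu)=K_{s_i\mu}$. If $\beta_k=\alpha_j$ is simple, then $E_{\beta_k}=E_j$
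and $F_{\beta_k}=F_j$. For $j\ne i$, the elements $T_i(E_j)$ and $T_i(F_j)$ are
$\ZZ[q,q^{-1}]$-combinations of the $E_i^{(a)}E_jE_i^{(b)}$, respectively
$F_i^{(a)}F_jF_i^{(b)}$, with $a+b=-\<\alpha_i^\vee,\alpha_j\>$.

\smallskip\noindent
(Q4) For $j<k$, the element
$E_{\beta_j}E_{\beta_k}-q^{\pm(\beta_j,\beta_k)}E_{\beta_k}E_{\beta_j}$ is a
combination of monomials in $E_{\beta_{j+1}},\ldots,E_{\beta_{k-1}}$. The sign does
not depend on $j,k$, and the same holds in $U^-$.

\smallskip\noindent
(Q5) If $\pi=q-1$, then $\Lu/\pi\Lu$ is the enveloping algebra $U(\n^+)$ over
$\QQ$, and $E_\beta$ is mapped to a nonzero vector of $\g_\beta$.

\subsection{Monomial bases}

For a graded lattice $\Lambda\subset U^+$, let $\Lambda^\vee\subset U^-$ be the
dual lattice for the pairing. Since the pairing exchanges products and
coproducts, a graded lattice with $\Lambda_0=R$ is an order if and only if
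\emph{both $\Lambda$ and $\Lambda^\vee$ are subalgebras}. For two lattices $X,X'$ of
the same vector space, we put $[X:X']=v(\det g)$, where $g$ is a linear map with
$gX=X'$.

\begin{proposition}
\label{monom}
Let $\Lambda$ be an order. There is a unique family of maps
$\varphi_\beta:\NN\to\ZZ$, for $\beta\in\Phi$, such that $\varphi_\beta(0)=0$,
\begin{equation}
\label{dual}
\varphi_\beta+\varphi_{-\beta}=-\kappa_\beta,
\end{equation}
and, for every reduced word, the elements
\begin{equation}
b_c=\pi^{-\sum_{\beta>0}\varphi_\beta(c_\beta)}E^{(c)},
\qquad
b_c^\vee=\pi^{-\sum_{\beta>0}\varphi_{-\beta}(c_\beta)}F^{(c)}
\end{equation}
form bases of $\Lambda$ and of $\Lambda^\vee$.
\end{proposition}

\Proof
Fix a reduced word. For $\beta>0$, define $\varphi_\beta(n)$ by
\begin{equation}
\Lambda\cap\FF E_\beta^{(n)}=R\,\pi^{-\varphi_\beta(n)}E_\beta^{(n)},
\end{equation}
and define $\varphi_{-\beta}$ by~(\ref{dual}). Then $b_c\in\Lambda$, and by (Q2) the
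$b_c^\vee$ are dual to the $b_c$ up to units.

We show by induction on the height of $\nu$ that the $b_c$ of weight $\nu$ span
$\Lambda_\nu$. Call $c$ \emph{mixed} if its support contains at least two roots.
For such a $c$, the element $b_c^\vee$ is a product of elements $b^\vee_{c'}$ of
smaller height. These lie in $\Lambda^\vee$ by induction, so that
$b_c^\vee\in\Lambda^\vee$. Hence the coefficient of $b_c$ in any $x\in\Lambda_\nu$
belongs to $R$. As $\Phi$ is reduced, at most one $c$ of weight $\nu$ is not
mixed. Subtracting the mixed terms from $x$ leaves either $0$ or an element of
$\Lambda\cap\FF E_\beta^{(n)}$, which is a multiple of this last $b_c$ with
coefficient in $R$.

Finally, (Q2) gives
\begin{equation}
\label{index}
[\Lambda_\nu:\Lu_\nu]=\sum_{c\text{ of weight }\nu}\ \sum_{\beta>0}
\varphi_\beta(c_\beta).
\end{equation}
Taking $\nu=n\beta$ determines $\varphi_\beta(n)$ by induction on the height of
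$\nu$, with no reference to the reduced word.
\qed\medskip

We call $\varphi$ the \emph{profile} of $\Lambda$. It determines $\Lambda$. The
profile of $\Lu$ vanishes on $\Phi^+$.

\subsection{The shape of a profile}

Let $C_m$ be the $m$th cyclotomic polynomial. We say that $\pi$ is
\emph{admissible} if it does not divide $[d]!$. This excludes nothing for $d=1$,
only $C_4$ for $d=2$, and only $C_3,C_4,C_6$ for $d=3$. If $\pi=C_m$ is
admissible and $m\geq3$, the order $\ell_{m,\beta}$ of $q_\beta^2$ modulo $\pi$ is
at least $2$ for all $\beta$.

\begin{lemma}
\label{shape}
Let $\pi$ be admissible, let $\varphi$ be the profile of an order, and put
$f(\beta)=\varphi_\beta(1)$.
\begin{itemize}
\item[(a)] If $\pi=q\pm1$, then $\varphi_\beta(n)=nf(\beta)$ and
$f(-\beta)=-1-f(\beta)$.
\item[(b)] If $\pi=C_m$ with $m\geq3$, there is a map $\eta:\Phi\to\{0,1\}$ such that
\begin{equation}
\varphi_\beta(n)=nf(\beta)-\eta(\beta)\lfloor n/\ell_{m,\beta}\rfloor .
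\end{equation}
Moreover, $f(-\beta)=-f(\beta)$ and $\eta(-\beta)=1-\eta(\beta)$.
\item[(c)] If $\pi$ is not cyclotomic, then $\varphi_\beta(n)=nf(\beta)$ and
$f(-\beta)=-f(\beta)$.
\end{itemize}
\end{lemma}

\Proof
The product $E_\beta^{(a)}E_\beta^{(b)}$ is $E_\beta^{(a+b)}$ times a $q$-binomial
coefficient, of valuation
$k=\kappa_\beta(a+b)-\kappa_\beta(a)-\kappa_\beta(b)$. The same holds for
$F_\beta$. As $\Lambda$ and $\Lambda^\vee$ are subalgebras, (\ref{dual}) gives
\begin{equation}
0\leq\varphi_\beta(a)+\varphi_\beta(b)-\varphi_\beta(a+b)\leq k .
\end{equation}
In the three cases, $\kappa_\beta(n)$ is respectively $n$,
$\lfloor n/\ell_{m,\beta}\rfloor$ and $0$. So $k=0$ in (a) and (c). In (b), write
$\ell=\ell_{m,\beta}$. Then $k=0$ when the sum of the remainders of $a$ and $b$
modulo $\ell$ is less than $\ell$, and $k=1$ otherwise. This yields
$\varphi_\beta(j\ell+r)=j\varphi_\beta(\ell)+rf(\beta)$ for $0\leq r<\ell$, and
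$\ell f(\beta)-\varphi_\beta(\ell)\in\{0,1\}$. The formulas for $-\beta$ follow
from~(\ref{dual}).
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An action of the affine Weyl group}

The extended affine Weyl group $\Wt=W\ltimes P^\vee$ acts on the families
satisfying~(\ref{dual}) by
\begin{equation}
\label{action}
(w\varphi)_\beta=\varphi_{w^{-1}\beta},\qquad
(t_\lambda\varphi)_\beta(n)=\varphi_\beta(n)+n\<\lambda,\beta\>.
\end{equation}
We shall see that it preserves the set of profiles of orders. In this section,
$\pi$ need not be admissible.

\subsection{The double of an order}

For an order $\Lambda$, set
\begin{equation}
\D(\Lambda)=\Lambda^\vee\,U^0_R\,\Lambda\subset U,
\end{equation}
where a product of submodules means the $R$-span of the products.

\begin{lemma}
\label{double}
The module $\D(\Lambda)$ is a subalgebra of $U$. If $Y=\Lambda\cap\FF[E_i]$ and
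$Y^\vee=\Lambda^\vee\cap\FF[F_i]$, then $Y^\vee U^0_RY=YU^0_RY^\vee$.
\end{lemma}

\Proof
The subalgebras $\Lambda U_R^0$ and $\Lambda^\vee U^0_R$ are stable under the
coproduct of $U$. They are also stable under the antipode, by induction on the
height. Their pairing takes values in $R$. By (Q1), their products in both orders
span the same module, which is therefore a subalgebra. The same argument applies
to $YU^0_R$ and $Y^\vee U^0_R$.
\qed

\begin{lemma}
\label{swap}
Fix a reduced word, and let $\gamma$ be $\beta_1$ or $\beta_N$. Let $X$ be a graded
lattice in the span of the $E^{(c)}$ with $c_\gamma=0$, and let $Y$ be a graded
lattice in $\FF[E_\gamma]$. If one of $XY$, $YX$ contains the other, they are equal.
The same holds in $U^-$.
\end{lemma}

\Proof
Let $M$ be the span of the $E^{(c)}$ with $c_\gamma=0$. By (Q4), it is a
subalgebra, and for homogeneous $x\in M$ we have $E_\gamma x-q^exE_\gamma\in M$ for
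some integer $e$. Hence
\begin{equation}
E_\gamma^ax\in q^{ae}xE_\gamma^a+\sum_{b<a}ME_\gamma^b .
\end{equation}
In each weight, the obvious bases of $XY$ and $YX$ are thus related by a
triangular matrix with powers of $q$ on the diagonal. So the two lattices have
index $0$.
\qed

\subsection{Reflections}

\begin{theorem}
\label{refl}
Formulas~{\rm(\ref{action})} define an action of $\Wt$ on the set of orders of
$U^+$. Orders in the same orbit have isomorphic doubles.
\end{theorem}

\Proof
The translation $t_\lambda$ is induced by the automorphism of $U$ which multiplies
the component of weight $\nu$ by $\pi^{-\<\lambda,\nu\>}$. It remains to treat a
simple reflection $s_i$.

Let $\Lambda$ be an order with profile $\varphi$. Choose a reduced word with
$i_1=i$, so that $\beta_1=\alpha_i$. Let $X$ and $X^\vee$ be spanned by the $b_c$
and the $b_c^\vee$ with $c_{\alpha_i}=0$, and let $Y,Y^\vee$ be as in
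Lemma~\ref{double}. By Proposition~\ref{monom}, $\Lambda=XY$ and
$\Lambda^\vee=X^\vee Y^\vee$. Since $YX\subset\Lambda$, Lemma~\ref{swap} gives
$\Lambda=YX$. By Lemma~\ref{double},
\begin{equation}
\D(\Lambda)=X^\vee\,Y^\vee\,U^0_R\,Y\,X=X^\vee\,Y\,U^0_R\,Y^\vee X .
\end{equation}
Apply $T=T_i^{-1}$. By (Q3),
\begin{equation}
\label{TD}
T\D(\Lambda)=\bigl(T(X^\vee)\,Z^-\bigr)\;U^0_R\;\bigl(Z^+\,T(X)\bigr),
\end{equation}
where $Z^+$ is spanned by the $\pi^{-\varphi_{-\alpha_i}(n)}E_i^{(n)}$, and $Z^-$ by
the $\pi^{-\varphi_{\alpha_i}(n)}F_i^{(n)}$.

Now consider the reduced word $(i_2,\ldots,i_N,j)$ of $w_0$, where
$\alpha_j=-w_0\alpha_i$. Its roots are $s_i\beta_2,\ldots,s_i\beta_N,\alpha_i$. Its
root vectors are $T(E_{\beta_2}),\ldots,T(E_{\beta_N}),E_i$ by (Q3), and likewise in
$U^-$. Therefore
\begin{equation}
\Lambda'=Z^+\,T(X)
\end{equation}
is the lattice spanned by the monomials $b_c$ of this word for the family
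$s_i\varphi$. By (Q2), its dual is $Z^-T(X^\vee)$.

The module~(\ref{TD}) is a subalgebra of $U$. By the triangular decomposition, its
intersections with $U^+$ and $U^-$ are $\Lambda'$ and $T(X^\vee)Z^-$, so these are
subalgebras. The second one contains $Z^-$ and $T(X^\vee)$, hence
$Z^-T(X^\vee)$. By Lemma~\ref{swap}, it is equal to
$Z^-T(X^\vee)=\Lambda'^{\,\vee}$.

Thus $\Lambda'$ and its dual are subalgebras. So $\Lambda'$ is an order, with
profile $s_i\varphi$, and $\D(\Lambda')=T\D(\Lambda)$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The classification}

\subsection{Orders}
\label{proofloc}

An \emph{alcove} is a connected component of the complement of the hyperplanes
$\beta(x)=k$, for $\beta\in\Phi$ and $k\in\ZZ$, in $P^\vee\otimes{\mathbb R}$. The
group $\Wt$ permutes the alcoves transitively. An alcove is determined by its
coordinates $\lfloor\beta(x)\rfloor$, see~\cite{Shi}, and we denote it by any of its
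points $x$.

\begin{theorem}
\label{local}
If $\pi$ is admissible, $\Wt$ acts transitively on the orders of $U^+$. Their
profiles are the following, each one being listed once.
\begin{itemize}
\item[(a)] If $\pi=q\pm1$: the families $\varphi_\beta(n)=n\lfloor\beta(x)\rfloor$,
where $x$ is an alcove.
\item[(b)] If $\pi=C_m$ with $m\geq3$: for $\lambda\in P^\vee$ and $w\in W$, the
families
\begin{equation}
\varphi_\beta(n)=
\begin{cases}
n\<\lambda,\beta\> & \text{if }\beta\in w\Phi^+,\\
n\<\lambda,\beta\>-\lfloor n/\ell_{m,\beta}\rfloor & \text{if }\beta\in w\Phi^-.
\end{cases}
\end{equation}
\item[(c)] If $\pi$ is not cyclotomic: the families
$\varphi_\beta(n)=n\<\lambda,\beta\>$, for $\lambda\in P^\vee$.
\end{itemize}
\end{theorem}

\Proof
In each case, the list is the orbit of the profile of $\Lu$. By
Theorem~\ref{refl}, it suffices to show that every orbit of orders contains
$\Lu$. We use the notation of Lemma~\ref{shape}.

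\smallskip\noindent
\emph{Cases (b) and (c).}
In case (b), choose in the given orbit an order $\Lambda$ with as few positive
roots satisfying $\eta(\beta)=1$ as possible. The reflection $s_i$ permutes the
positive roots other than $\alpha_i$, and changes $\eta(\alpha_i)$ into
$1-\eta(\alpha_i)$. Hence $\eta(\alpha_i)=0$ for all $i$. In both cases, a
translation then achieves $\varphi_{\alpha_i}=0$ for all $i$. So $\Lambda$ contains
all the $E_i^{(n)}$, and $\Lambda\supset\Lu$. Also $f(-\alpha_i)=0$, so that
$F_i\in\Lambda^\vee$.

Let $U_R$ be the $R$-algebra generated by the $E_i$, $F_i$ and $K_i^{\pm1}$. The
elements $q_\beta^2-1$ are units of $R$. The commutation relations of $E_i$ and
$F_j$ therefore show that $U_R\cap U^-$ is generated by the $F_i$, so it is
contained in $\Lambda^\vee$. The denominators in the formulas (Q3) for $T_i$ divide
powers of $[d]!$, because $\alpha_i$ is short whenever
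$\<\alpha_i^\vee,\alpha_j\><-1$. Thus $U_R$ is stable under the $T_i$, and all the
$F_\beta$ belong to $\Lambda^\vee$. By (Q2), the monomials in ordinary powers of the
$F_\beta$ form a basis of $\Lu^\vee$, again because the $q_\beta^2-1$ are units.
Hence $\Lambda^\vee\supset\Lu^\vee$, and $\Lambda=\Lu$.

\smallskip\noindent
\emph{Case $\pi=q-1$.}
Suppose that $\alpha$, $\beta$ and $\alpha+\beta$ are positive roots. By (Q5), the
coefficient of $E_{\alpha+\beta}$ in $E_\alpha E_\beta-E_\beta E_\alpha$ is a unit.
This commutator lies in $\pi^{f(\alpha)+f(\beta)}\Lambda$. So, for every order,
\begin{equation}
\label{super}
f(\alpha+\beta)\geq f(\alpha)+f(\beta).
\end{equation}

View affine roots as functions $\beta+k$ on $P^\vee\otimes{\mathbb R}$, and put
\begin{equation}
\Psi_f=\{\beta+k \mid k+f(\beta)\geq0\}.
\end{equation}
The map $f\mapsto\Psi_f$ is $\Wt$-equivariant. As $f(-\beta)=-1-f(\beta)$, the set
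$\Psi_f$ contains exactly one of any two opposite affine roots. For $\Lu$, it is
the set $\Psi^+$ of positive affine roots, and in general $\Psi^+\setminus\Psi_f$ is
finite. Choose $\Lambda$ in its orbit so that this finite set is as small as
possible.

If a simple affine root $a$ were missing from $\Psi_f$, the reflection $s_a$, which
permutes $\Psi^+\setminus\{a\}$, would make the set smaller. So $\Psi_f$ contains
the $\alpha_i$ and $1-\theta$. This means that $f(\alpha_i)\geq0$ and
$f(\theta)\leq0$. Every positive root lies on a chain of roots going from a simple
root to $\theta$ by successive additions of simple roots. By~(\ref{super}), $f$ is
nondecreasing along such a chain. Hence $f=0$ on $\Phi^+$, and $\Lambda=\Lu$.

\smallskip\noindent
\emph{Case $\pi=q+1$.}
Since the $(\alpha_i,\alpha_i)$ are even, there is an integral bilinear form
$\sigma$ with $\sigma(\mu,\nu)+\sigma(\nu,\mu)=(\mu,\nu)$. Multiply the components of
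bidegree $(\mu,\nu)$ of the product and of the coproduct of $U^+$ by
$(-1)^{\sigma(\mu,\nu)}$. The new operations satisfy~(\ref{twist}) with $-q$ in place
of $q$. The $E_i$ still generate, and they still span the primitive elements, so
we obtain the algebra $U^+$ for the parameter $-q$. This gives a bijection of $U^+$
to itself which preserves weights and is semilinear with respect to
$q\mapsto-q$. It maps the orders at $q+1$ onto the orders at $q-1$, and $\Lu$ to
$\Lu$. By~(\ref{index}), it preserves profiles, so we are back to the previous case.
\qed

\begin{corollary}
For admissible $\pi$, the doubles $\D(\Lambda)$ of all the orders of $U^+$ are
isomorphic $R$-algebras.
\qed
\end{corollary}

\subsection{Forms over Laurent polynomials}

Let $\A$ be the ring $\ZZ[q,q^{-1}]$ with $[d]!$ inverted. It is $\ZZ[q,q^{-1}]$
itself in types $A$, $D$, $E$. Call a form over $\A$ or $R$ \emph{normalized} if its
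component of weight $\alpha_i$ is spanned by $E_i$, for all $i$. Any form can be
normalized by rescaling the generators.

Let $\B$ be the set of alcoves contained in the box $0<\alpha_i(x)<1$. As the box
is a fundamental domain for $P^\vee$,
\begin{equation}
|\B|=|W|/[P^\vee:Q^\vee].
\end{equation}
Let $\mathcal M$ be the set of integers $m\geq3$ such that $C_m$ is admissible.

\begin{theorem}
\label{global}
The normalized $\A$-forms of $U^+$ are in bijection with
\begin{equation}
\B\times\B\times\prod_{m\in\mathcal M}W .
\end{equation}
For any reduced word, the form attached to $(x,y,(w_m))$ has as a basis the ordered
products $e_{\beta_N,c_N}\cdots e_{\beta_1,c_1}$, where
\begin{equation}
\label{ebn}
e_{\beta,n}=
\frac{\displaystyle\prod_{m\in\mathcal M,\ \beta\in w_m\Phi^-}
C_m^{\lfloor n/\ell_{m,\beta}\rfloor}}
{(q-1)^{n\lfloor\beta(x)\rfloor}\,(q+1)^{n\lfloor\beta(y)\rfloor}}\;E_\beta^{(n)} .
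\end{equation}
\end{theorem}

\Proof
The ring $\A$ is factorial, and its irreducible elements are the admissible $\pi$.
A free lattice is the intersection of its localizations at these elements. Hence
it is a normalized form if and only if all these localizations are normalized
orders, and it is determined by them.

By Theorem~\ref{local}, the normalized orders are labelled by $\B$ at $q\pm1$ and by
$W$ at $C_m$, and there is only one at any other $\pi$. Conversely, let such labels
be given. The product in~(\ref{ebn}) is finite, since $\ell_{m,\beta}\geq m/6$. The
ordered products of the $e_{\beta,n}$ then span a free lattice whose localizations
are the prescribed orders.
\qed

\begin{example}
{\rm
Let $x_0$ be the fundamental alcove, and let $x_1\in\B$ be the opposite one, for
which $\lfloor\beta(x_1)\rfloor=\hgt(\beta)-1$ on $\Phi^+$. Lusztig's form is
$(x_0,x_0,(1))$. The De Concini--Kac form, spanned by monomials in ordinary powers,
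is $(x_0,x_0,(w_0))$. The De Concini--Procesi form, once normalized, is
$(x_1,x_1,(w_0))$.
}
\end{example}

\begin{example}
{\rm
For $\mathfrak{sl}_3$, the element $E_\theta=E_1E_2-q^{-1}E_2E_1$ has coproduct
\begin{equation}
E_\theta\otimes1+(1-q^{-2})\,E_1\otimes E_2+1\otimes E_\theta .
\end{equation}
At each of $q=1$ and $q=-1$, one may divide it once by $\pi$, or not at all. At any
other root of unity there are six choices. The set of roots whose powers are left
undivided can be any subset of $\Phi^+$ except $\{\theta\}$ and
$\{\alpha_1,\alpha_2\}$.
}
\end{example}

\subsection{Classical limits}

Take $\pi=q-1$. A \emph{classical limit} of $U^+$ is a quotient
$\Lambda/\pi\Lambda$, where $\Lambda$ is an order. It is an ordinary Hopf algebra
over $\QQ$, graded by the root lattice. For $x\in\B$, let $H_x$ be the limit of the
order attached to $x$.

\begin{corollary}
\label{limits}
The $H_x$, for $x\in\B$, are pairwise non-isomorphic as graded Hopf algebras, and
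every classical limit of $U^+$ is isomorphic to one of them. The only
cocommutative one is $H_{x_0}=U(\n^+)$. The only commutative one is its graded
dual $H_{x_1}$.
\end{corollary}

\Proof
Translations come from automorphisms, so we need only consider normalized orders.
Let $f(\beta)=\lfloor\beta(x)\rfloor$, and let $e_\beta$ be the class of
$\pi^{-f(\beta)}E_\beta$. For positive roots with $\gamma=\alpha+\beta$, the
\emph{carry} $f(\gamma)-f(\alpha)-f(\beta)$ is $0$ or $1$.

If the carry is $0$, then $e_\gamma$ occurs in $[e_\alpha,e_\beta]$, by (Q5). In that
case $H_x$ is not commutative, and its component of weight $\gamma$ is spanned by
products. So $H_x$ can be commutative only if all carries are $1$, that is, if
$x=x_1$. Passing to $\Lambda^\vee$ exchanges the two values of the carry, so $H_x$
can be cocommutative only if $x=x_0$. Conversely, $H_{x_0}=U(\n^+)$, and the dual
lattice for $x_1$ is a rescaling of the Lusztig order of $U^-$.

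Finally, let $\Lambda\neq\Lambda'$ be normalized orders. Let $\gamma$ be a positive
root of minimal height at which $f$ and $f'$ differ, say $f(\gamma)<f'(\gamma)$. It is
not simple. In a decomposition $\gamma=\alpha+\beta$, the carry is $0$ for $f$ and $1$
for $f'$. So the limit of $\Lambda$ has no generator of weight $\gamma$. On the other
hand, $\Lambda$ and $\Lambda'$ agree in smaller heights, so the products in
$\Lambda'_\gamma$ lie in the proper sublattice $\Lambda_\gamma$. By Nakayama's lemma,
the limit of $\Lambda'$ needs a generator of weight $\gamma$.
\qed

\begin{example}
{\rm
For $\mathfrak{sl}_n$, a point of the box is a sequence $t_1>\cdots>t_n$, up to a
common shift, with $t_i-t_{i+1}<1$. Its alcove records the cyclic order of the
$t_i$ on ${\mathbb R}/\ZZ$. Hence the classical limits are labelled by the
$(n-1)!$ cyclic permutations. For $i<j<k$, the carry of the roots $t_i-t_j$ and
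$t_j-t_k$ is $0$ for one cyclic orientation of the triple and $1$ for the other.
The cycle $(1\,2\cdots n)$ and its inverse give the enveloping algebra and its
dual. For $n=4$, the values of $f$ on $\alpha_1+\alpha_2$, $\alpha_2+\alpha_3$ and
$\theta$ are
\begin{equation}
000,\quad 001,\quad 101,\quad 011,\quad 111,\quad 112,
\end{equation}
and the four middle limits are neither commutative nor cocommutative.
}
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Combinatorial Hopf algebras as classical limits}

We now take the twisting of~\cite{HNT}: the grading is by $\NN$, and $(m,n)=mn$.
Let $h=q-1$, and let $R$ be the localization of $\KK[q]$ at $(h)$. Let $H$ be a
graded connected Hopf algebra over $\KK$ with finite dimensional components. A
\emph{quantization} of $H$ is a twisted Hopf algebra $\Lambda$ over $R$, together with
an isomorphism $\Lambda/h\Lambda\simeq H$. We say that $H$ is \emph{cofree} if its
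graded dual is a free algebra. The reduced coproduct is denoted by $\bar\Delta$.

\subsection{The generic fibre}

For a positively graded module $V$, let $T_q(V)$ be the tensor algebra, with the
twisted coproduct for which $V$ is primitive. If $V$ has a basis of degrees $n_i$,
then, after replacing $q$ by $q^{-2}$, this is the positive part of the quantum
group~\cite{Ka} of the Borcherds--Cartan matrix $(-2n_in_j)$, which has no Serre
relations.

The following rigidity statement is known, see~\cite{AM}, and~\cite{TU,Haz} for
$\QSym_q$. We include a proof because we need the spectrum of $\Theta=S^2$, a tool
studied in~\cite{AL}. Since the antipode is a twisted antimorphism of algebras and
of coalgebras,
\begin{equation}
\label{theta}
\Theta(ab)=q^{2|a||b|}\Theta(a)\Theta(b),\qquad
\Delta\Theta(x)=\sum q^{2|x'||x''|}\Theta(x')\otimes\Theta(x'').
\end{equation}

\begin{lemma}
\label{generic}
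A twisted Hopf algebra over $\KK(q)$ is isomorphic to $T_q(V)$, where $V$ is its
space of primitive elements.
\end{lemma}

\Proof
Let $\m$ be the augmentation ideal. As $S=-1$ on $\m/\m^2$, we have $\Theta=1$ there.
By~(\ref{theta}), the eigenvalues of $\Theta$ on $\m^2$ are of the form $q^{2e}$ with
$e>0$. So $V=\m\cap\ker(\Theta-1)$ is a complement of $\m^2$ in $\m$.

By~(\ref{theta}) again, $\bar\Delta$ intertwines $\Theta$ with an operator on
$\m\otimes\m$ which does not have the eigenvalue $1$. Hence $V$ consists of primitive
elements. It contains all of them, since $S=-1$ on primitive elements. We obtain a
surjection from $T_q(V)$. A nonzero element of minimal degree in its kernel would be
primitive. By what we have just proved, applied to $T_q(V)$, it would lie in $V$,
which is absurd.
\qed\medskip

Thus a quantization of $H$ is an order in the quantum group $T_q(V)$, where the
Hilbert series satisfy $H(t)=1/(1-V(t))$.

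\subsection{Commutative and cocommutative Hopf algebras}

\begin{theorem}
\label{comm}
A cocommutative Hopf algebra has a quantization if and only if it is free. A
commutative Hopf algebra has a quantization if and only if it is cofree. In both
cases, all quantizations are isomorphic as twisted Hopf algebras.
\end{theorem}

\Proof
The two statements are dual, so let $H$ be cocommutative. It is generated by its
primitive elements. If it is free, it is therefore freely generated by a space $V$
of primitive elements, and $T_q(R\otimes V)$ is a quantization.

Conversely, let $\Lambda$ be a quantization, with augmentation ideal $\m$. Let $V$ be
its module of primitive elements. Since $S^2=1$ on $H$, the operator
\begin{equation}
D=\frac{\Theta-1}{q^2-1}
\end{equation}
preserves $\Lambda$. By~(\ref{theta}), it also preserves $\m^2$. By
Lemma~\ref{generic}, it is diagonalizable over $\KK(q)$, its kernel on $\m$ is $V$,
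and its nonzero eigenvalues $1+q^2+\cdots+q^{2e-2}$ are units of $R$. Hence
$\m=V\oplus D\m$.

Let $x\in\m$ lift a primitive element of $H$. Then $\bar\Delta x\in h\,\m\otimes\m$, so
$S(x)+x\in h\m^2$. Applying $S-1$ gives $\Theta(x)-x\in h\m^2$, that is,
$Dx\in\m^2$. Such elements $x$ span $\m$ modulo $\m^2+h\m$. Therefore
$D\m\subset\m^2+h\m$, and
\begin{equation}
\m=V+\m^2+h\m .
\end{equation}
By Nakayama's lemma and induction on the degree, $V$ generates $\Lambda$. By
Lemma~\ref{generic}, $\Lambda=T_q(V)$. So $H$ is free, and $\Lambda$ is determined by
its Hilbert series.
\qed

\subsection{Free and cofree Hopf algebras}

\begin{theorem}
\label{bifree}
A free and cofree Hopf algebra $H$ has a quantization. Any two of its quantizations
are related by an isomorphism which reduces to the identity of $H$.
\end{theorem}

\Proof
The cobar complex of a connected coalgebra has terms $\m^{\otimes k}$, and its
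differential $\partial$ is the alternating sum of the maps
$1\otimes\cdots\otimes\bar\Delta\otimes\cdots\otimes1$. Since $H$ is cofree, its cobar
complex is exact at $\m^{\otimes k}$ for all $k\geq2$. We use the fact that a complex
of free $R$-modules of finite rank is exact at any place where its reduction modulo
$h$ is exact.

Let $G$ be a set of homogeneous free generators of $H$, and let $\Lambda$ be the free
$R$-algebra on $G$. We define the coproduct of the generators by induction on the
degree, and extend it by~(\ref{twist}). Suppose this has been done in degrees less
than $n$, with a coassociative result lifting the coproduct of $H$. The part
\begin{equation}
\m^{\otimes2}\to\m^{\otimes3}\to\m^{\otimes4}
\end{equation}
of the cobar complex of $\Lambda$ is then defined in degree $n$, and it is exact in
the middle. For $g\in G$ of degree $n$, let $z$ be any lift of the cocycle
$\bar\Delta g\in H\otimes H$. Then $\partial z=hy$ with $\partial y=0$, so that
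$y=\partial y'$ for some $y'$. Put $\bar\Delta g=z-hy'$. This is a cocycle, which
means that the coproduct is coassociative on $g$. Coassociativity extends to
products, and this completes the induction.

For uniqueness, let $\Lambda$ and $\Lambda'$ be two quantizations. The algebra
$\Lambda$ is free on lifts of the elements of $G$, by Nakayama's lemma and a
comparison of ranks. Suppose that an isomorphism $\psi$ lifting the identity has been
built in degrees less than $n$. Let $g\in\Lambda$ be a generator of degree $n$, and
let $g'\in\Lambda'$ have the same reduction. Then
\begin{equation}
(\psi\otimes\psi)\bar\Delta g-\bar\Delta g'=hz,
\end{equation}
where $z$ is a $2$-cocycle of $\Lambda'$. By exactness, $z=\bar\Delta u$ for some $u$,
and we set $\psi(g)=g'+hu$.
\qed

\begin{example}
{\rm
The algebras $\FQSym$, $\PBT$ and $\PQSym$ are free and cofree, see~\cite{Fo}. Each
one is therefore a classical limit of a quantum group in exactly one way. In
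particular, $\FQSym_q$ of~\cite{HNT} is the only quantization of $\FQSym$. As the
dual of a quantization is a quantization of the dual, $\FQSym_q$ is self-dual over
$R$.

The algebra $\SGSym$ of~\cite{HNT} is free and cocommutative, and has the same
Hilbert series as $\FQSym$. So $\SGSym$, $\FQSym$ and $\SGQSym$ are three classical
limits of one quantum group, whose generators are counted by connected
permutations. The first and the last play the roles of $H_{x_0}$ and $H_{x_1}$ in
Corollary~\ref{limits}. The commutative algebra of endofunctions of~\cite{HNT} is
cofree, so it has a quantization. The algebra of symmetric functions has none.
}
\end{example}

\begin{example}
{\rm
Freeness alone is not sufficient. Let $H$ be freely generated by primitive elements
$x,y,z$ of degree $1$, and by an element $u$ of degree $3$ with
$\bar\Delta u=x\otimes(yz-zy)$. In a quantization,
\begin{equation}
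\bar\Delta(yz-zy)=-h\,(y\otimes z-z\otimes y).
\end{equation}
Coassociativity modulo $h^2$ on a lift of $u$ would then make
$x\otimes(y\otimes z-z\otimes y)$ a coboundary in $H_1^{\otimes3}$. But $\bar\Delta H_2$
consists of symmetric tensors, so antisymmetrization kills all such coboundaries,
whereas it does not kill this tensor. Hence $H$ has no quantization.
}
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
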